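\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{assumption}{Assumptions}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\def\rr{\mathbf r}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\av}{\operatorname{av}}

\title[The worst-case conjecture for conservative updates]{Distinct items are not the worst case for the Count-Min sketch with conservative updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Count-Min sketch with conservative updates, with $d$ hash functions and a large number $m$ of counters. Its expected error has been conjectured to be largest when all items of the stream are distinct. We disprove this. For every $d\ge2$ and all large $m$, there is a stream, chosen independently of the hash functions, whose error grows at a strictly larger linear rate. For large $d$ the conjecture fails even in the fluid limit, by a factor that does not depend on $m$. We also determine the growth rate of the error for distinct items. The proofs rest on a stable travelling wave for the distribution of the counters and on the fluctuations of its phase.
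\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A sketch estimates how often each item has occurred in a data stream while keeping far fewer counters than there are items. Since items share counters, the estimates are too large. The dimensions of a sketch are chosen before the stream is seen, so one wants to know which streams produce the largest error.

\subsection*{The conservative update rule}
In the Count-Min sketch of Cormode and Muthukrishnan~\cite{CM}, each item is hashed to $d$ of the $m$ counters, and the smallest of these is the estimate of its count. The original algorithm increments all $d$ counters at each arrival. Under the \emph{conservative update} rule of Estan and Varghese~\cite{EV}, see also Cohen and Matias~\cite{CoM}, only those with the smallest value are incremented. This improves the estimates, but it makes the counters interact.

\subsection*{The worst-case conjecture}
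For a stream $\rr$, let $e(t,\rr)$ be the expected estimate, after $t$ arrivals, of an item that is absent from $\rr$. With ideal hash functions no item has a larger expected error~\cite[Proposition~4.1]{BMM}. Write $e^*(t)$ for this quantity when all items of the stream are distinct.

Bianchi et al.~\cite{BDLS} observed in simulations that the error appears to be maximal when each arrival selects its counters uniformly at random. Ben Mazziane and Marfoq~\cite[Conjecture~4.1]{BMM} conjectured that
\begin{equation}\label{conj}
e(t,\rr)\le e^*(t)\qquad\text{for every stream $\rr$ and every $t$.}
\end{equation}
Both papers analyze the stream of distinct items as the worst case.

\subsection*{The fluid equations}
For distinct items, let $x_j$ be the fraction of counters with value at least $j$, and let one unit of time consist of $m/d$ arrivals. In this notation the fluid model of~\cite{BDLS} reads
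\begin{equation}\label{ode}
\dot x_j=F(x_{j-1},x_j),\qquad F(x,y):=x^{d-1}(x-y).
\end{equation}
It describes the sketch over a bounded number of time units. As noted in~\cite{BMM}, its use for computing the growth rate of the error had been supported by simulations only.

\subsection*{The Main Contributions}
We show that~\eqref{ode} has a stable travelling wave $x_j(t)=w(t-j\tau)$, whose period $\tau$ lies between $H_d:=1+1/2+\cdots+1/d$ and $d$. We deduce three results.
\begin{enumerate}
\item For distinct items, the error grows at the long-run rate
\[
\frac{d}{m\tau}\left(1+O(m^{-0.9})\right)
\]
per arrival, which is the rate predicted by~\eqref{ode}. See Theorem~\ref{rate}.
\item For every $d\ge2$ and all large $m$, inequality~\eqref{conj} is false. There is a stream $\rr$ such that
\[
\liminf_{t\to\infty}\frac{e(t,\rr)}{e^*(t)}\ge1+\frac{c}{\sqrt m\,\log^5m},
\]
where $c>0$ depends only on $d$. See Theorem~\ref{main}.
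\item For every sufficiently large $d$, inequality~\eqref{conj} remains false when its right-hand side is multiplied by $1+o(1)$, $m\to\infty$. See Theorem~\ref{fluidthm}.
\end{enumerate}

In the second result a fixed list of items recurs periodically among new ones. Its hash values shift the wave by a random amount of order $m^{-1/2}$, which has mean zero and depends on the phase of the wave. The period is chosen so that the phase seen by the list slips slowly backwards. The phase then stays longer where the shift is forward.

In the third result each item arrives several times in a row. The levels split into interlaced waves, and a suitable schedule of multiplicities advances all of them at a discount.

The gains that we prove are small. We do not identify the worst stream, and we do not decide whether~\eqref{conj} holds up to a factor $1+o(1)$ for small $d$.

\subsection*{Literature}
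The closest works are~\cite{BDLS} and~\cite{BMM}. The latter computes the rate for distinct items when $d=m-1$, and brackets it in general by means of finite Markov chains. For random streams, see Einziger and Friedman~\cite{EF} and Ben Mazziane et al.~\cite{BAN}. Fusy and Kucherov~\cite{FK1,FK2} relate the error under a uniform load to the peelability of the hash hypergraph. We know of no earlier proof or disproof of~\eqref{conj}.

Several of our tools are classical. Stability of waves in weighted norms goes back to Sattinger~\cite{Sat}. The reduction of a perturbed motion to its phase, through the adjoint equation, is described in Kuramoto~\cite{Kur}. For noisy fronts see Kr\"uger and Stannat~\cite{KS}. The effect behind Theorem~\ref{main} is a relative of mode locking for circle maps, see Arnold~\cite{Arn}. We control extreme counters by exponential potentials, as in Peres et al.~\cite{PTW}.

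The main difficulty in Theorem~\ref{main} is that the counters depend on the hash values that are about to be used again. We show that new items erase the labels of the counters much faster than they change the phase. Only the empirical distribution is then relevant, and it takes few enough values for a union bound.

\subsection*{Outline of the paper}
Section~\ref{model} sets up the model. Section~\ref{wave} constructs the wave and proves its stability. Section~\ref{fluct} studies the fluctuations of the phase and contains Theorems~\ref{rate} and~\ref{main}. Section~\ref{fluid} proves Theorem~\ref{fluidthm}.

\section{The Stochastic Model}\label{model}
We work in the setting of~\cite{BMM}.
\begin{assumption}
The integer $d\ge2$ is fixed. The hash sets of different items are independent uniform $d$-subsets of $\{1,\dots,m\}$. The stream is deterministic, and the counters start at $0$.
\end{assumption}

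A \emph{configuration} is a vector $Z\in\Z^m$. If an item with hash set $S$ arrives $p$ times in a row, then $Z_u$ is replaced by $\max(Z_u,p+\min_SZ)$ for each $u\in S$. This map preserves the coordinatewise order and commutes with the addition of constants. In particular it does not increase distances in the maximum norm.

\begin{lemma}\label{subadd}
Cut the stream into consecutive pieces of length $t_0$. If the sequences of hash sets of all pieces have the same law, then
\[
\frac{\E\min Z(t_0)}{t_0}\le\liminf_{t\to\infty}\frac{e(t,\rr)}t\le\limsup_{t\to\infty}\frac{e(t,\rr)}t\le\frac{\E\max Z(t_0)}{t_0}.
\]
\end{lemma}
\begin{proof}
Each piece raises the smallest counter by at least the smallest value that it would produce from the zero configuration. It raises the largest counter by at most the largest such value. Take expectations, and use that $e(t,\rr)$ is non-decreasing in $t$ and lies between $\E\min Z(t)$ and $\E\max Z(t)$.
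\end{proof}

A \emph{profile} is a non-increasing sequence $(x_j)_{j\in\Z}$ in $[0,1]$. The profile of $Z$ is $X_j=\#\{u:Z_u\ge j\}/m$. Put $h:=d/m$. A new item increments a given counter of value $j$ with probability
\begin{equation}\label{tag}
\binom{mX_j-1}{d-1}\Big/\binom md=h\left(X_j^{d-1}+O(1/m)\right).
\end{equation}
Hence the increment of the profile at such a step is
\begin{equation}\label{drift}
\Delta X_j=hF(X_{j-1},X_j)+O(h/m)(X_{j-1}-X_j)+\Delta M_j,
\end{equation}
where $\Delta M$ is a martingale difference.

\begin{lemma}\label{lln}
Let $p(\cdot)$ be a piecewise constant function with positive integer values, and let the $i$th item arrive $p(ih)$ times in a row and never again. Let $x$ solve
\begin{equation}\label{odep}
\dot x_j=F(x_{j-p(t)},x_j)
\end{equation}
from $x_j(0)=\mathbf 1_{\{j\le0\}}$. As $m\to\infty$, the expected estimate of an absent item after $\lfloor t/h\rfloor$ items converges to $\mathfrak e(x(t)):=\sum_{j\ge1}x_j(t)^d$. Moreover, the flow of~\eqref{odep} preserves profiles and their order.
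\end{lemma}
\begin{proof}
For each $l$, the vector $(X_1,\dots,X_l)$ is a density dependent Markov chain with the drift given by~\eqref{odep}. It converges in probability by the standard law of large numbers~\cite{Kurtz,Wor}. A counter is at most a constant times the binomial number of hash sets containing it. This dominates the tails of the sum over $j$.

For the last claim, note that the Euler step $(x,y)\mapsto y+hF(x,y)$ is non-decreasing in both variables on $\{0\le y\le x\le1\}$ and has values in $[0,1]$.
\end{proof}

\medskip
\paragraph{\bf Some Notations.}
For a parameter $\alpha>0$ and $t\in\R$, let
\[
\|y\|_t:=\sup_{j\in\Z}e^{\alpha|j-t/\tau|}|y_j|,\qquad\langle y,y'\rangle:=\sum_jy_jy'_j,
\]
where $\tau$ is given by Proposition~\ref{exist} below. Errors in vector identities are measured in this norm at the current time. The letters $c,C$ denote positive constants that do not depend on $m$.

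\section{The Travelling Wave}\label{wave}
\begin{prop}\label{exist}
There are $\tau\in[H_d,d]$ and $w:\R\to(0,1)$, with $w'>0$, such that
\[
w'(t)=F(w(t+\tau),w(t)),\qquad w(t)\le\tau w(t+\tau)^d,\qquad w(-\infty)=0.
\]
Moreover $1-w(t)\sim e^{-\lambda t}$ as $t\to+\infty$, where $\lambda>0$ solves $\lambda=1-e^{-\lambda\tau}$.
\end{prop}
\begin{proof}
For any $\tau>1$, define $\lambda$ as above and $\mathsf a(y)=\max(y,0)^{d-1}$. We look for $w(t)=1-\int_t^\infty g$ with
\begin{equation}\label{volt}
g(t)=\mathsf a(w(t+\tau))\int_t^{t+\tau}g.
\end{equation}
The function $g_0(t)=\lambda e^{-\lambda t}$ solves this equation when $\mathsf a$ is replaced by $1$. Fix $\mu\in(\lambda,2\lambda)$, and let $\chi=g-g_0$ range over the unit ball of the norm $\sup_{t\ge t_0}e^{\mu t}|\chi(t)|$. The operator $\chi\mapsto\int_t^{t+\tau}\chi$ has norm $(1-e^{-\mu\tau})/\mu<1$. The remaining term $(\mathsf a(w(t+\tau))-1)\int_t^{t+\tau}g$ has norm and Lipschitz constant tending to $0$ as $t_0\to\infty$.

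The contraction principle thus gives a unique solution with this asymptotic behavior, and it depends continuously on $\tau$. We extend it to $\R$ by solving a linear ODE backwards on successive intervals of length $\tau$.

For large $t$ one has $g(t)>0$. If $g$ has a largest zero $t_1$, then $w(t_1+\tau)\le0$ by~\eqref{volt}, and $w$ is a negative constant on $(-\infty,t_1]$. Otherwise $g>0$ and $w>0$ everywhere. In both cases $\beta(\tau):=w(-\infty)$ is finite. The set $\{\beta<0\}$ is open.

Where $w>0$,
\[
w(t+\tau)^d-w(t)^d=w'(t)\sum_{i=0}^{d-1}\left(\frac{w(t)}{w(t+\tau)}\right)^i,
\]
and the sum lies between $\sum_{i<d}w(t)^i$ and $d$. Integrate over $\{w>0\}$. If $\beta\le0$, we get $\tau\ge H_d$. If $\beta\ge0$, we get $\tau(1-\beta^d)\le d(1-\beta)$, so that $\tau\le d$ and $\tau\beta^{d-1}<1$.

Integrating~\eqref{volt} over $(-\infty,t]$ gives
\begin{equation}\label{tail}
w(t)-\beta\le q\,(w(t+\tau)-\beta),\qquad q:=\tau\,\mathsf a(w(t+\tau)).
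\end{equation}
If $\beta(\tau)>0$, then $q<1$ and $w(t)>qw(t+\tau)$ for some $t$. These two inequalities persist for nearby $\tau$, and by~\eqref{tail} they force $\beta>0$. So $\{\beta>0\}$ is open too. It contains $(1,H_d)$, while $\{\beta<0\}$ contains $(d,\infty)$. Hence $\beta(\tau)=0$ for some $\tau\in[H_d,d]$, and~\eqref{tail} gives the remaining inequality.
\end{proof}

It follows that $w(1-w)$, $w'$ and $w''$ are $O(e^{-\lambda|t|})$. The profile $W_j(t):=w(t-j\tau)$ solves~\eqref{ode}, and we call $t$ its \emph{phase}. The linearization of~\eqref{ode} along $W$ is $\dot y=L(t)y$, where
\[
(Ly)_j=-a_jy_j+b_jy_{j-1},\quad a_j=W_{j-1}^{d-1},\quad b_j=a_j+(d-1)W_{j-1}^{d-2}(W_{j-1}-W_j).
\]
Note that $0<b_j\le da_j\le d$. Let $U(t,s)$ be the propagator of this equation.

\begin{prop}\label{stab}
There is a positive solution of $\dot\psi_j=a_j\psi_j-b_{j+1}\psi_{j+1}$ such that $\psi_j(t)=\psi_0(t-j\tau)$ and $\langle\psi,\dot W\rangle=1$, with the following properties. For each $\alpha\in(0,\lambda\tau)$ and all $t\ge s$,
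\begin{gather}
\psi_j(t)+|\dot\psi_j(t)|\le Ce^{\alpha|j-t/\tau|},\label{psib}\\
\bigl\|U(t,s)y-\langle\psi(s),y\rangle\dot W(t)\bigr\|_t\le Ce^{-c(t-s)}\|y\|_s.\label{gap}
\end{gather}
\end{prop}
\begin{proof}
The entry $U_{ij}(\tau,0)$ vanishes for $i<j$. For $i\ge j$ it is positive and at most $(d\tau)^{i-j}/(i-j)!$. Put $Q_{ij}=U_{i+1,j}(\tau,0)$ and $v=\dot W(0)$. Then $Qv=v$, so $\Pi_{ij}=Q_{ij}v_j/v_i$ is an irreducible aperiodic stochastic matrix.

Let $V_j=e^{-\alpha|j|}/v_j$, which is bounded away from $0$. The coefficients $a_j,b_j$ tend to $0$ as $j\to+\infty$ and to $1$ as $j\to-\infty$. By dominated convergence,
\[
\lim_{i\to+\infty}\frac{(\Pi V)_i}{V_i}=e^{-\alpha},\qquad\lim_{i\to-\infty}\frac{(\Pi V)_i}{V_i}=\exp\left(\alpha-\tau(1-e^{-\alpha})\right).
\]
Both limits are less than $1$, because $0<\alpha<\lambda\tau$. Thus $\Pi V\le(1-c)V$ outside a finite set, and $\Pi V$ is finite everywhere.

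Under this drift condition, Theorem~15.0.1 of Meyn and Tweedie~\cite{MT} gives a stationary law $\mu$ such that $\mu(V)<\infty$ and $|\Pi^n\phi-\mu(\phi)|\le Ce^{-cn}V$ whenever $|\phi|\le V$. Put $\psi_j(n\tau)=\mu_{j-n}/v_{j-n}$, and $\psi(s)=\psi(n\tau)U(n\tau,s)$ for $s\le n\tau$. This is consistent and does not depend on $\alpha$. The two estimates now hold at multiples of $\tau$. They extend to all times since $L$ is a bounded operator.
\end{proof}

We shall re-center profiles as follows. Suppose that $\|y\|_t\le\eps\le1$, and let $t'=t+\langle\psi(t),y\rangle$ and $y'=W(t)+y-W(t')$. By Taylor's formula and~\eqref{psib},
\begin{equation}\label{recenter}
y'=y-\langle\psi(t),y\rangle\dot W(t)+O(\eps^2),\qquad\langle\psi(t'),y'\rangle=O(\eps^2).
\end{equation}

\begin{lemma}\label{phase}
Let $x$ solve~\eqref{ode} with $x(0)=W(\varphi)+y$. If $\eps=\|y\|_\varphi$ is small enough, there is $\varphi'=\varphi+\langle\psi(\varphi),y\rangle+O(\eps^2)$ such that
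\[
\|x(t)-W(\varphi'+t)\|_{\varphi+t}\le C\eps e^{-ct},\qquad t\ge0.
\]
The solution started from $\mathbf 1_{\{j\le0\}}$ satisfies $\mathfrak e(x(t))=t/\tau+O(1)$.
\end{lemma}
\begin{proof}
Fix $t_0$ so large that the factor in~\eqref{gap} is at most $1/4$ for $t-s=t_0$. Then $x(t_0)=W(\varphi+t_0)+U(\varphi+t_0,\varphi)y+O(\eps^2)$. Re-centering shifts the phase by $\langle\psi(\varphi),y\rangle+O(\eps^2)$. It leaves a remainder of norm at most $\eps/2$, whose pairing with $\psi$ is $O(\eps^2)$. Iteration gives the first claim.

Now modify $W(0)$ either to $1$ below a level $-l$, or to $0$ above the level $l$. For large $l$ the first claim applies to both profiles. Their shifts bound $\mathbf 1_{\{j\le0\}}$ from above and below, and the flow preserves the order.
\end{proof}

\section{Fluctuations of the Phase}\label{fluct}
Throughout this section $m$ is large. We begin by fixing two constants.

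Suppose that $\sup_j|X_j-W_j(t)|$ is small, and let $V=Z_u-t/\tau$ for some counter $u$. Let a new item arrive, and let $t$ increase by $h$. By~\eqref{tag}, the counter is incremented with probability close to $h$ if $V$ is very negative, and with probability much smaller than $h$ if $V$ is large. Since $\tau>1$, there are $\sigma,c,C>0$, depending only on $d$, such that the new value $V'$ satisfies
\begin{equation}\label{lyap}
\E\bigl(e^{\sigma|V'|}\mid Z\bigr)\le(1-ch)e^{\sigma|V|}+Ch.
\end{equation}
Put $A=\max(2,12/\sigma,2/(\lambda\tau))$ and $\alpha=1/(300A)$.

\begin{defi}
A \emph{state} is a pair $(x,\varphi)$, where $\varphi\in(\tau/m)\Z$ and $x$ is the profile of a configuration $Z$, such that
\begin{gather*}
\max_u|Z_u-\varphi/\tau|\le A\log m,\\
\|x-W(\varphi)\|_\varphi\le m^{-0.47},\qquad|\langle\psi(\varphi),x-W(\varphi)\rangle|\le m^{-0.9}.
\end{gather*}
\end{defi}

Let $x^\varphi$ be obtained by rounding $W(\varphi)$ to the nearest multiples of $1/m$. The error has norm $O(m^{-0.99})$, and $(x^\varphi,\varphi)$ is a state.

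Fix $K\ge0$ and let $n=\lfloor K/h\rfloor$. Let $N$ be an integer with $\log^5m\le T:=Nh\le2\log^5m$. A \emph{pass} applies $N$ independent hash sets to a configuration in a state $(x,\varphi)$. The first $n$ sets form the \emph{block} $B$. Put $t_s=\varphi+sh$ and $Y(s)=X(s)-W(t_s)$. Let $\varsigma$ be the first step at which
\[
\max_u|Z_u(s)-t_s/\tau|>3A\log m\quad\text{or}\quad\|Y(s)\|_{t_s}>m^{-0.46}.
\]
The fluctuation of the phase is described by the stopped martingale
\[
\xi:=\sum_{s<N\wedge\varsigma}\langle\psi(t_{s+1}),\Delta M(s)\rangle.
\]
Write $\xi^B$ for the sum of its terms with $s<n$. The choice of $\alpha$ gives
\begin{equation}\label{jump}
\|\Delta M(s)\|_{t_{s+1}}\le Cm^{-0.99},\qquad s<\varsigma.
\end{equation}
In particular $|\xi|\le m$ always.

Let $\varphi'$ be the point of $(\tau/m)\Z$ nearest to $t_N+\langle\psi(t_N),Y(N)\rangle$. The pass \emph{succeeds} if $\varsigma>N$, the pair $(X(N),\varphi')$ is a state, and
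\begin{equation}\label{succ}
|\xi|\le m^{-0.47},\qquad|\varphi'-\varphi-T-\xi|\le2m^{-0.9}.
\end{equation}
Success depends only on the sequence of profiles.

Let $\cal E_0$ be the event that some counter belongs to more than $\log m$ sets of $B$. Its probability is at most $m(eK/\log m)^{\log m}\le m^{-9}$.

\begin{lemma}\label{pass}
A pass succeeds outside $\cal E_0\cup\cal E_1\cup\cal E_2$, for events satisfying $\P(\cal E_1)\le\exp(-m^{0.01})$ and $\P(\cal E_2\mid B)\le m^{-9}$.
\end{lemma}
\begin{proof}
By~\eqref{drift} and Taylor's formula, for $s<\varsigma$,
\[
Y(s+1)=U(t_{s+1},t_s)Y(s)+\Delta M(s)+O(hm^{-0.92}).
\]
The propagators are uniformly bounded by~\eqref{gap}. Hence, for $s\le N\wedge\varsigma$,
\begin{equation}\label{duh}
Y(s)=U(t_s,\varphi)Y(0)+\cal M(s)+O(Tm^{-0.92}),
\end{equation}
where $\cal M(s):=\sum_{r<s\wedge\varsigma}U(t_s,t_{r+1})\Delta M(r)$.

Let $\cal E_1$ be the event that $\|\cal M(s)\|_{t_s}>m^{-0.48}$ for some $s\le N$. Coordinates with $|j-t_s/\tau|>\log^2m$ cannot cause it, by~\eqref{gap} with $2\alpha$ in place of $\alpha$. For each other pair $(s,j)$, Azuma's inequality and~\eqref{jump} give a probability at most $2\exp(-cm^{0.02}/T)$. This proves the bound for $\cal E_1$. Outside $\cal E_1$, we have $\|Y(s)\|_{t_s}\le Cm^{-0.47}$ up to time $N\wedge\varsigma$.

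Outside $\cal E_0$, all counters are within $2A\log m$ of $t_s/\tau$ for $s\le n$. Iterating~\eqref{lyap}, we get for each counter and each $s\ge n$
\[
\E\bigl(e^{\sigma|V(s)|};\,s\le\varsigma\mid B\bigr)\le e^{-c(s-n)h}m^{2\sigma A}+C.
\]
Let $\cal E_2$ be the event that $\cal E_0$ fails and that, for some counter, $|V(s)|>3A\log m$ at a step $s\le N\wedge\varsigma$, or $N\le\varsigma$ and $|V(N)|>A\log m-1$. Its conditional probability is at most $CmNm^{-12}\le m^{-9}$.

Outside the three events, $\varsigma>N$. Since $\xi=\langle\psi(t_N),\cal M(N)\rangle$, pairing~\eqref{duh} with $\psi(t_N)$ proves~\eqref{succ}. By~\eqref{gap},
\[
Y(N)-\langle\psi(t_N),Y(N)\rangle\dot W(t_N)=O(m^{-0.48}).
\]
Together with~\eqref{recenter}, this shows that $(X(N),\varphi')$ is a state.
\end{proof}

\begin{theorem}[Growth rate for distinct items]\label{rate}
The lower and upper limits of $e^*(t)/t$, as $t\to\infty$, are both equal to $\frac d{m\tau}(1+O(m^{-0.9}))$.
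\end{theorem}
\begin{proof}
Take $K=0$, and make $m$ passes of new items from the state $(x^0,0)$. They all succeed with probability $1-O(m^{-8})$. Each $\xi$ has conditional mean zero, and all counters are $O(m^3)$. So, by~\eqref{succ}, the smallest and largest final counters both have expectation $mT/\tau+O(m^{0.1})$. Starting from the zero configuration changes them by at most $A\log m$. Apply Lemma~\ref{subadd} with $t_0=mN$.
\end{proof}

From now on the same block is used in every pass, and we condition on it.

\begin{lemma}\label{labels}
Fix $B$ and a starting configuration in a state. The law of $(Z(N),\varphi')$, restricted to the event of success, changes by at most $m^{-8}$ in total variation if the counters of $Z(N)$ are relabeled by an independent uniform permutation.
\end{lemma}
\begin{proof}
Fix two counters $u,v$. After the first step $s\ge n$ at which $Z_u(s)=Z_v(s)$, exchange $u$ and $v$ in all later hash sets. This preserves their law and the sequence of profiles, and it transposes $u$ and $v$ in $Z(N)$. Every permutation is a product of fewer than $m$ transpositions. So it suffices to show that a pass succeeds without such a tie with probability $o(m^{-9})$.

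Before the tie, $|Z_u-Z_v|$ moves by $\pm1$ whenever one of the two counters is incremented. By~\eqref{tag}, each move is downward with conditional probability at least $1/2$. Let $D=6A\log m+1$. While the walk is in $[1,D-1]$, the quantity $(D-|Z_u-Z_v|)^2$ gains at least $1$ per move on average. Hence the walk makes $\lceil2D^2\rceil$ further moves inside this interval with conditional probability at most $1/2$.

In a successful pass without a tie, the walk makes at least $c\log^5m$ moves inside this interval. This has probability at most $2^{-c\log^3m}$.
\end{proof}

We therefore let every pass start from a uniformly labeled configuration. Define
\[
\zeta(\varphi):=\sqrt m\;\E(\xi^B\mid B)\quad\text{for the pass from $(x^\varphi,\varphi)$},
\]
and extend $\zeta$ to a $\tau$-periodic step function on $\R$. Clearly $\E\zeta(\varphi)=0$.

\begin{lemma}\label{regular}
With probability at least $1-m^{-8}$, the block $B$ is \emph{regular} in the following sense. From every state $(x,\varphi)$, the pass fails with conditional probability at most $m^{-8}$, and
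\[
\bigl|\E(\xi\mid B)-m^{-1/2}\zeta(\varphi_1)\bigr|\le2m^{-0.6}\quad\text{whenever }|\varphi_1-\varphi|\le m^{-1/4}.
\]
\end{lemma}
\begin{proof}
We may take $\varphi_1$ on the grid. The profiles $x$ and $x^{\varphi_1}$ are at $\ell^1$ distance $O(m^{-1/4})$. So we can couple their uniform labelings to differ at $O(m^{3/4})$ counters. Apply $B$ to both configurations.

The set of disagreements grows only when a hash set meets it, and then by at most $d$. Suppose that its size is at most $D$, where $D\ge m^{3/4}$. By Chernoff's bound, it stays at most $2D$ during the next $m/(8d^2)$ steps, except with probability $e^{-cD}$. It thus remains $O(m^{3/4})$ throughout the block, except with probability $\exp(-cm^{3/4})$.

Stop when this fails, or at either of the two times $\varsigma$. Until then the increments of the two martingales $\xi^B$ differ by $O(m^{-0.99})$. If the hash set avoids the disagreements, then $\Delta X$ is the same in both systems, and the two values of $\langle\psi,\Delta X\rangle$ differ by $O(m^{-0.99-1/4})$. So the conditional variances of the difference sum to $O(n\,m^{-1.98-1/4})=O(m^{-1.23})$.

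By Freedman's inequality~\cite{Fr}, the stopped difference exceeds $m^{-0.6}$ with probability at most $2\exp(-cm^{0.03})$. Outside $\cal E_0$, the two variables $\xi^B$ therefore differ by more than $m^{-0.6}$ with probability at most $3\exp(-m^{0.01})$.

Up to shifts of the levels, there are only $\exp(O(\log^2m))$ triples $(x,\varphi,\varphi_1)$. We use Markov's inequality and a union bound. Except with probability $m^{-9}$, the block is such that all the events just bounded, and all the events $\cal E_1$, have conditional probability at most $m^{-9}$. The lemma follows, since $\E(\xi\mid B)=\E(\xi^B\mid B)$ and $|\xi^B|\le m$.
\end{proof}

Write $\av$ for the average over one period, and put $\tilde\zeta=\zeta-\av\zeta$. The next result shows that the shift caused by the block does depend on the phase.

\begin{prop}\label{nondeg}
For every $K$, one has $\sup_\varphi\E\zeta(\varphi)^4\le C$. If $K$ is large enough, then $\E\av\tilde\zeta^2\ge c$ for all large $m$.
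\end{prop}
\begin{proof}
Write $\xi^B=m^{-1}\sum_{s<n}\eta(s)$. For $s<\varsigma$, the variable $\eta(s)$ is $\mathsf n\,\psi_\Lambda(t_{s+1})$ minus its conditional mean. Here $\mathsf n\le d$ is the number of incremented counters and $\Lambda$ is their new value.

Given the past, $|\Lambda-t_s/\tau|\ge l$ has probability at most $Ce^{-\alpha l}$. Using~\eqref{psib} with $\alpha/8$, we see that the conditional fourth moments of $\eta(s)$ are bounded, independently of $K$. Burkholder's inequality gives the first claim.

Fix two grid phases $\varphi$ and $\hat\varphi$. Apply $B$ to two labelings of $x^\varphi$ and to two labelings of $x^{\hat\varphi}$, all four independent. Denote the increments by $\eta_1,\eta_2$ and $\hat\eta_1,\hat\eta_2$. By orthogonality of martingale increments and symmetry,
\begin{align}
\E(\zeta(\varphi)-\zeta(\hat\varphi))^2&=\frac1m\sum_{s<n}\E\bigl((\eta_1-\hat\eta_1)(\eta_2-\hat\eta_2)\bigr)\notag\\
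&\ge\frac1m\sum_{s<n}\Bigl(\E(\eta_1-\hat\eta_1)^2-\E(\eta_1-\eta_2)^2-\E(\hat\eta_1-\hat\eta_2)^2\Bigr).\label{four}
\end{align}

\emph{Different phases.} Take $d$ independent integers with tail probabilities $W(t)$. Let $\Lambda-1$ be their minimum, $\mathsf n$ its multiplicity, and $\cal L(t)$ the law of $\mathsf n\,\psi_\Lambda(t)-d$. This law has mean zero, since $\langle\psi,\dot W\rangle=1$. As $m\to\infty$, the law of $\eta(s)$ approaches $\cal L(t_s)$, uniformly in $s$ and $\varphi$.

The law $\cal L(t)$ is not constant in $t$. Indeed, it has an atom at $\psi_0(t)-d$. If it were constant, the continuous function $\psi_0$ would have countable range, so all $\psi_j$ would equal one constant. The adjoint equation would then give $a_j=b_{j+1}$. But $b_{j+1}/a_j\le d(W_j/W_{j-1})^{d-1}\to0$ as $j\to\infty$.

Choose a bounded $1$-Lipschitz function whose mean $\chi(t)$ under $\cal L(t)$ is not constant. Then
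\[
\E(\eta_1-\hat\eta_1)^2\ge\bigl(\chi(\varphi+sh)-\chi(\hat\varphi+sh)\bigr)^2-o(1).
\]
The average of the right-hand side over $\varphi$ and $\hat\varphi$ tends to a positive constant that does not depend on $s$ or $K$.

\emph{Equal phases.} Let $Z^1,Z^2$ be the two configurations started at phase $\varphi$, stopped at the smaller of their times $\varsigma$. Let $\delta_j$ be the fraction of counters with $Z^1_u<j\le Z^2_u$, and $\gamma_j\le\delta_j$ the fraction with $Z^1_u<j=Z^2_u$. Before stopping, $\|\delta\|_t\le C$.

Up to errors that are $o(1)$ in this norm, $\delta_j$ changes at the following rates per unit time.
\begin{itemize}
\item Counters with $Z^1_u<j-1=Z^2_u$ have mass $\gamma_{j-1}$, and enter at rate $a_j$.
\item Counters with $Z^1_u=j-1<Z^2_u$ have mass $\delta_j-\delta_{j-1}+\gamma_{j-1}$, and leave at rate $a_j$.
\item Counters with $Z^1_u=Z^2_u=j-1$ have mass at most $W_{j-1}-W_j-\gamma_{j-1}$. They enter at rate $W_{j-1}^{d-1}-(W_{j-1}-\delta_{j-1})^{d-1}\le(d-1)W_{j-1}^{d-2}\delta_{j-1}$.
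\end{itemize}
The drift of $\delta_j$ is thus at most $(L\delta)_j-W_{j-1}^{d-2}\gamma_{j-1}^2$, up to the same errors. Pair this with $\psi$ and use the adjoint equation. Since $\langle\psi,\delta\rangle$ is non-negative and initially bounded,
\[
h\sum_{s<n}\sum_j\psi_{j+1}(t_s)W_j(t_s)^{d-2}\,\E\bigl(\gamma_j(s)^2;\text{ not stopped}\bigr)\le C+o(1),
\]
with $C$ independent of $K$.

Let $\mathfrak d(s)$ be the expected fraction of counters at which $Z^1$ and $Z^2$ differ. By symmetry it equals $2\sum_j\E\gamma_j(s)$. Split the sum at $|j-t_s/\tau|=l$ and use the Cauchy--Schwarz inequality. This gives
\[
\frac1n\sum_{s<n}\mathfrak d(s)\le Ce^{-\alpha l}+\frac{C_l}{\sqrt K}+o(1).
\]
The two values of $\mathsf n\,\psi_\Lambda$ agree unless the hash set meets a disagreement. The fourth moment bound therefore gives $\E(\eta_1-\eta_2)^2\le C\sqrt{\mathfrak d(s)}+o(1)$.

So the averages over $s$ of the last two terms in~\eqref{four} are arbitrarily small if $K$, and then $m$, is large. Averaging~\eqref{four} over both phases finishes the proof.
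\end{proof}

We are ready to disprove the conjecture.

\begin{theorem}[Failure of the worst-case conjecture]\label{main}
For every $d\ge2$ there are $c>0$ and $m_0$ such that, for each $m\ge m_0$, some stream $\rr$ satisfies
\[
\liminf_{t\to\infty}\frac{e(t,\rr)}{e^*(t)}\ge1+\frac c{\sqrt m\,\log^5m}.
\]
\end{theorem}
\begin{proof}
Fix $K$ as in Proposition~\ref{nondeg}. For $\theta\ge2$, let $y=\max(\theta-\zeta,1)$, and let $\cal H=1/\av(1/y)$ be its harmonic mean. The function $\varrho=1+\tilde\zeta/\theta$ has average $1$. By the Cauchy--Schwarz inequality,
\[
\cal H\le\av(y\varrho^2)=\theta-\av\zeta-\frac{\av\tilde\zeta^2}\theta-\frac{\av(\zeta\tilde\zeta^2)}{\theta^2}+\av\bigl((\zeta+1-\theta)_+\varrho^2\bigr).
\]
The function in the last term is at most $(8|\zeta|^3+2|\zeta|\tilde\zeta^2)/\theta^2$. Proposition~\ref{nondeg} gives $\E\cal H\le\theta-c/\theta+C/\theta^2$. We can thus fix $\theta$ and $c_1>0$ such that
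\begin{equation}\label{harm}
\E\cal H\le\theta-2c_1\qquad\text{for all large $m$.}
\end{equation}

Let $\ell=\lceil(\log^5m)/\tau\rceil+1$ and $N=\lfloor(\ell\tau-\theta m^{-1/2})/h\rfloor$, so that
\[
T=\ell\tau-\theta m^{-1/2}+O(1/m).
\]
The stream $\rr$ consists of periods of length $N$. Each period starts with the same $n$ distinct items in the same order, and continues with $N-n$ items that appear nowhere else.

Condition on a regular block, and run $m$ periods from a uniform labeling of $x^0$. By Lemma~\ref{labels} we may relabel the counters uniformly after each successful pass, at a total cost of $m^{-7}$ in total variation. By Lemma~\ref{regular}, all passes then succeed with probability $1-O(m^{-7})$.

Let $\varphi_r$ be the phase after $r$ passes, and let $\Theta_r=r\ell\tau-\varphi_r$, frozen at the first failure. On success,
\[
\Theta_{r+1}-\Theta_r=\theta m^{-1/2}-\xi+O(m^{-0.9})=O(m^{-0.47}).
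\]
Define $\cal V(\Theta)=\int_0^\Theta\diff s/y(-s)$. By regularity, $\zeta$ and $1/y$ vary by $O(m^{-0.1})$ over such a step. As $\varphi_r\equiv-\Theta_r$ modulo $\tau$,
\[
\cal V(\Theta_{r+1})-\cal V(\Theta_r)=\frac{\theta m^{-1/2}-\xi}{y(\varphi_r)}+O(m^{-0.57}).
\]
Given $B$ and the past, $\xi$ has mean $m^{-1/2}\zeta(\varphi_r)+O(m^{-0.6})$. Since $\theta-\zeta\le y$, we obtain $\E(\cal V(\Theta_m)\mid B)\le(1+o(1))\sqrt m$.

The function $\cal V$ is increasing and gains $\tau/\cal H$ over each period. Hence $\Theta\le\cal H\cal V(\Theta)+\tau$. By~\eqref{harm},
\[
\E(\Theta_m;\,B\text{ regular})\le(\theta-2c_1+o(1))\sqrt m.
\]
The exceptional events contribute $o(1)$, because all counters are $O(m^3)$. The initial and final counters are within $A\log m$ of $\varphi_0/\tau$ and $\varphi_m/\tau$. So, from the zero configuration,
\[
\E\min Z(mN)\ge\frac{mT+c_1\sqrt m}\tau.
\]
Lemma~\ref{subadd} now gives $\liminf_te(t,\rr)/t\ge\frac d{m\tau}(1+c_1/(T\sqrt m))$. Compare this with Theorem~\ref{rate}.
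\end{proof}

\section{A Counterexample in the Fluid Limit}\label{fluid}
If every item arrives $q$ times, then~\eqref{odep} splits into $q$ independent copies of~\eqref{ode}, one for each residue class of levels. Other multiplicities couple these copies. The speed given to a wave at phase $s$, when it is fed by a wave at phase $s'\ge s$, is
\[
k(s,s'):=\sum_j\psi_j(s)F(W_j(s'),W_j(s)).
\]
This is a $C^1$ function, invariant under adding $\tau$ to both variables. It increases in $s'$, with $k(s,s)=0$ and $k(s,s+\tau)=1$.

Write $a=a_0$ and $b=b_0$, and put
\[
\nu(t)=\psi_0(t)w'(t),\qquad\rho(t)=\psi_0(t)b(t)w'(t+\tau),\qquad G(t)=\int_{-\infty}^t\rho.
\]
The equations for $\psi_0$ and $w'$ give $\nu'(t)=\rho(t)-\rho(t-\tau)$. Therefore
\begin{equation}\label{renew}
\nu(t)=G(t)-G(t-\tau).
\end{equation}
Since $\sum_j\nu(t-j\tau)=1$, the function $\rho$ is a probability density. Moreover
\[
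J(s):=\partial_{s'}k(s,s+\tau)=\sum_j\rho(s-j\tau).
\]

For a smooth positive $\tau$-periodic function $g$ with $\int_0^\tau g=1$, define
\[
E(s):=\int_s^{s+\tau}k(s,s')g(s')\diff s'-\frac12.
\]

\begin{lemma}\label{crit}
Suppose that there is a real $\tau$-periodic trigonometric polynomial $P\le gE$ with $\int_0^\tau P>0$, and that the Fourier transform of $\rho$ vanishes at none of its frequencies. Then there is $c>0$ such that, for all large $T$,
\begin{equation}\label{lead}
\liminf_{m\to\infty}\,\sup_{\rr}\frac{e(\lfloor Tm\rfloor,\rr)}{e^*(\lfloor Tm\rfloor)}\ge1+c.
\end{equation}
\end{lemma}
\begin{proof}
By the hypothesis on $\rho$, we can write $-P(s)=\int_0^\tau J(s+t)\beta(t)\diff t$ with a real trigonometric polynomial $\beta$. Then $\int_0^\tau\beta=-\int_0^\tau P$, and
\[
E(s)+\int_0^\tau\beta(t)\left(\frac{J(s+t)}{g(s)}-1\right)\diff t=E(s)-\frac{P(s)}{g(s)}+\int_0^\tau P>0.
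\]
The inequality remains true for all $s$ if the integral in $t$ is replaced by a fine Riemann sum, with nodes $t_r$ and coefficients $\beta_r$.

Let $\vartheta$ be the inverse of a primitive of $g$, so that $\vartheta(y+1)=\vartheta(y)+\tau$. For an integer $q$, put $s_i=\vartheta(i/q)$. As $q\to\infty$, uniformly in $i$,
\begin{gather*}
\frac1q\sum_{p=1}^q\left(k(s_i,s_{i+p})-\frac pq\right)=E(s_i)+o(1),\\
q\left(k(s_i+t,s_{i+q\pm1}+t)-\frac{q\pm1}q\right)=\pm\left(\frac{J(s_i+t)}{g(s_i)}-1\right)+o(1).
\end{gather*}
Use the second formula with the sign of $\beta_r$ at each node. For some $q$, which we now fix, this produces $c_2>0$ and finitely many triples $(p_r,t_r,\mu_r)$, with $\mu_r\ge0$, such that
\begin{equation}\label{surplus}
\sum_r\mu_r\,k(s_i+t_r,s_{i+p_r}+t_r)\ge\sum_r\mu_r\frac{p_r}q+2c_2\qquad\text{for every $i$.}
\end{equation}

Let $\cal W_l(\varphi)=w(s_{-l}+\varphi)$. For $0\le i<q$, the component $(\cal W_{qj-i}(\varphi))_j$ is the wave $W(s_i+\varphi)$. Fix a small $\eps>0$. Say that a profile is \emph{ahead of $\varphi$} if it dominates a profile whose components are within $\eps^2$ of those of $\cal W(\varphi)$. By truncating $\cal W$, we see that $\mathbf 1_{\{l\le0\}}$ is ahead of some phase.

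We define a cycle of multiplicities. Its \emph{clock} starts at $\varphi$ and runs only while the multiplicity is $q$. For each $r$ in turn, use multiplicity $q$ for a time at least $C\log(1/\eps)$, until the clock next equals $t_r$ modulo $\tau$. Then use multiplicity $p_r$ for a time $\eps\mu_r$. End the cycle with multiplicity $q$ for a time $C\log(1/\eps)$. Let $T_0=O(\log(1/\eps))$ be the total advance of the clock.

Start within $\eps^2$ of $\cal W(\varphi)$. If $C$ is large, Lemma~\ref{phase} shows that each stretch of multiplicity $q$ brings every component within $\eps^3$ of a wave. By~\eqref{odep} and the same lemma, the stretch of multiplicity $p_r$ adds
\[
\eps\mu_r\,k(s_i+t_r,s_{i+p_r}+t_r)+O(\eps^2)
\]
to the phase of component $i$. By~\eqref{surplus}, the final phase of this component is at least $s_i+\varphi'$, where
\[
\varphi'=\varphi+T_1+c_2\eps,\qquad T_1:=T_0+\eps\sum_r\mu_rp_r/q.
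\]
Since $w$ is increasing, the minimum of the final profile and $\cal W(\varphi')$ is within $\eps^2$ of $\cal W(\varphi')$. The flow preserves the order. So the cycle takes every profile ahead of $\varphi$ to a profile ahead of $\varphi'$.

The cycle uses $qT_1/h+O(1)$ arrivals, and a profile ahead of $\varphi$ has $\mathfrak e\ge q\varphi/\tau-O(1)$. Repeat the cycle and apply Lemma~\ref{lln}. The resulting streams satisfy
\[
\liminf_{m\to\infty}e(\lfloor Tm\rfloor,\rr)\ge(1+c_3)\,dT/\tau-O(1)
\]
for some $c_3>0$. On the other hand, $\lim_me^*(\lfloor Tm\rfloor)=dT/\tau+O(1)$ by Lemmas~\ref{lln} and~\ref{phase}.
\end{proof}

We check the hypothesis of Lemma~\ref{crit} for large $d$. From here on the constants are absolute, and $o(\cdot)$ refers to $d\to\infty$. Put $\bar w=1-w$ and $z(t)=(d-1)\bar w(t+\tau)$, and translate $w$ so that $z(0)=1$. Note that $1-z\le a\le e^{-z}$. Let
\[
s_*=3\tau/4,\qquad I=\bigl[s_*-3\sqrt{\log d},\,s_*+3\sqrt{\log d}\bigr].
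\]

\begin{lemma}\label{large}
For large $d$, one has $\tau=\log d+O(1)$, and the Fourier transform of $\rho$ has no zero $\omega$ with $|\omega|\le(\log d)^{2/3}$. Uniformly in $s,s'\in I$,
\begin{align}
k(s,s')&\ge e^{-s}-e^{-s'}+\frac{c\log d}d\bigl(1-e^{s-s'}\bigr)-o(1/d)&&\text{if }s\le s',\label{k1}\\
k(s,s'+\tau)&\ge1+e^{-s}-e^{-s'}-\frac Cd\,e^{s-s'}&&\text{if }s'\le s.\label{k2}
\end{align}
\end{lemma}
\begin{proof}
\emph{The wave.} Let $\kappa(t)=\bar w(t+\tau)/\bar w(t)$. The wave equation reads $-\bar w'/\bar w=a(1-\kappa)$, so that
\[
\log\kappa(t)=-\int_t^{t+\tau}a(1-\kappa).
\]
On $[0,\infty)$ we have $a\ge1/4$. Also $\kappa(+\infty)=1-\lambda<1/2$, because $\tau\ge H_d$ is large. If $\kappa\le1/2$ on $[t,\infty)$ with $t\ge0$, then $\kappa(t)\le e^{-\tau/8}$. By continuity this bound holds on all of $[0,\infty)$, and there $z(t)\le e^{-t/8}$.

Since $0\le1-a(1-\kappa)\le z+\kappa$, it follows that $\kappa\asymp e^{-\tau}$ on $[0,\infty)$. Now $1\ge\bar w(0)=1/((d-1)\kappa(0))$ and $\tau\ge\log d$. Hence
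\[
e^\tau\asymp d,\qquad\bar w(0)\asymp1,\qquad\kappa\asymp1/d\ \text{ on }[0,\infty).
\]
For $t\ge-\tau$ this gives $1-C(1+z)/d\le-z'/z\le1$. Consequently
\begin{equation}\label{zexp}
z(t)=e^{-t}\exp\left(O\bigl((\log d+e^{-t})/d\bigr)\right),\qquad|t|\le\tau.
\end{equation}

\emph{The law $G$.} By definition $\rho=r\nu$, where
\[
r=a'/a+r_0,\qquad r_0(t)=\frac{w'(t+\tau)}{\bar w(t)-\bar w(t+\tau)}.
\]
Here $r_0\asymp1/d$ on $[0,\infty)$, and $r_0=O(e^{-t}/d)$ on $[-\tau/8,0]$. Since $\nu\le1$ and $\int\nu=\tau$,
\begin{equation}\label{right}
1-G(t)\le C\left(z(t)+(\log d)/d\right),\qquad t\ge0.
\end{equation}

For $t\le0$, the adjoint equation gives $\psi_0(t)\le\psi_0(0)+\int_{-\infty}^{-\tau}b\psi_0$. The integral is finite by~\eqref{psib}. We have $w(0)\le1-c$, and $w(t-\tau)\le\tau w(t)^d\le w(t)/2$ for $t\le0$. So $\int_{-\infty}^{-\tau}b\le2d\tau(1-c)^{d-1}\le1/2$. Thus $\psi_0\le2\psi_0(0)\le2/w'(0)\le C$ on $(-\infty,0]$. With $b\le da$, this yields
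\begin{equation}\label{left}
G(t)\le Cw(t+\tau)^d\le Ce^{-z(t)},\qquad t\le0.
\end{equation}

By~\eqref{renew}, $G'(t)=r(t)(G(t)-G(t-\tau))$. Solve this equation backwards from $t_1=7\tau/8$, and bound the delayed term by~\eqref{left}. On $[-\tau/8,t_1]$ we get
\[
G(t)=G(t_1)\frac{a(t)}{a(t_1)}e^{-\int_t^{t_1}r_0}+O\bigl(e^{-cd^{1/8}}\bigr)=\exp(-e^{-t})+O(d^{-1/2}).
\]
Both distribution functions put mass $O(d^{-1/2})$ outside this interval. Integration by parts gives
\[
\int e^{i\omega t}\rho(t)\diff t=\Gamma(1-i\omega)+O\bigl((1+|\omega|\log d)\,d^{-1/2}\bigr).
\]
As $|\Gamma(1-i\omega)|\ge e^{-\pi|\omega|/2}$, the claim about zeros follows.

\emph{Proof of~\eqref{k1}.} On $I$, we have $z(s)=e^{-s}+o(1/d)=d^{-3/4+o(1)}$ by~\eqref{zexp}. Let $s\in I$ and $s\le t\le\tau$. By~\eqref{right} and~\eqref{left}, $\nu(t)\ge1-Cz(s)-Ce^{-z(t-\tau)}$. Also $r(t)\le Cz(t-\tau)/d$, and $\int_{-\tau}^0ze^{-z}\diff t\le C$. Therefore
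\[
\nu(s+\tau)\ge\int_s^\tau r\nu\ge\int_s^\tau\left(\frac{a'}a+r_0\right)-\frac Cd\ge z(s)+\frac{c\log d}d.
\]
All terms in the sum defining $k(s,s')$ are non-negative. Keep only $j=-1$, and use $w'\le\bar w$:
\[
k(s,s')\ge\nu(s+\tau)\,a(s')\left(1-\frac{z(s')}{z(s)}\right).
\]
This implies~\eqref{k1}.

\emph{Proof of~\eqref{k2}.} The quantity $k(s,s'+\tau)$ is the average, with weights $\nu(s+j\tau)$, of the non-negative numbers
\[
\frac{a(s'+j\tau)}{a(s+j\tau)}\cdot\frac{\bar w(s+j\tau)-\bar w(s'+(j+1)\tau)}{\bar w(s+j\tau)-\bar w(s+(j+1)\tau)}.
\]
The indices $j<0$ have total weight $G(s-\tau)=o(1/d)$. For $j\ge0$, the first factor is at least $1+z(s)-z(s')-o(1/d)$. The second is at least $1-Ce^{s-s'}/d$, since $\kappa\le C/d$ and $-\bar w'/\bar w\le1$. This proves~\eqref{k2}.
\end{proof}

\begin{theorem}[Failure in the fluid limit]\label{fluidthm}
There is $d_0$ such that, for each $d\ge d_0$, inequality~\eqref{lead} holds for some $c=c(d)>0$ and all large $T$.
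\end{theorem}
\begin{proof}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and take $g(s)=\sum_j\phi(s-s_*-j\tau)$. Let $s=s_*+y\in I$. Integrating~\eqref{k1} and~\eqref{k2} against $\phi(s'-s_*)$ gives
\[
E(s)\ge\Phi(y)-\frac12+e^{-s_*}\bigl(e^{-y}-\sqrt e\bigr)+\frac{c\log d}de^{-y^2}-\frac Cd(1+e^y)=:E_0(y).
\]
Here we used that $k\ge0$, that $\int(1-e^{y-y'})_+\phi(y')\diff y'\ge ce^{-y^2}$, and that the Gaussian tails outside $I$ contribute $O(d^{-4})$.

Let $\Upsilon$ be the $\tau$-periodization of $s\mapsto(\phi E_0)(s-s_*)$. Outside $I+\tau\Z$, both $g$ and $\Upsilon$ are $O(d^{-4})$, and $|E|\le1$ everywhere. Hence $gE\ge\Upsilon-d^{-3}$ on $\R$. The functions $\Phi-1/2$ and $e^{-y}-\sqrt e$ have mean zero under $\phi$, so for large $d$
\[
\int_0^\tau\Upsilon=\int\phi E_0\ge\frac{c\log d-C}d\ge\frac1d.
\]

The Fourier transform of $\phi E_0$ is $O(e^{-\omega^2/8})$. For the Gaussian terms this is explicit. For $\phi\Phi$, shift the contour by $v=\omega/2$ and use $|(\phi\Phi)(y+iv)|\le\phi(y)e^{v^2}$. So deleting the frequencies above $(\log d)^{2/3}$ changes $\Upsilon$ uniformly by at most $d^{-3}$.

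Let $P$ be this truncation minus $2d^{-3}$. Then $P\le gE$ and $\int_0^\tau P>0$. By Lemma~\ref{large}, the Fourier transform of $\rho$ does not vanish at the frequencies of $P$. Lemma~\ref{crit} completes the proof.
\end{proof}

\end{document}
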